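# The Landau–Pomeranchuk–Migdal Effect as the High Energy Limit of a Random Dirac Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider photon emission, to first order in the fine structure constant, by a Dirac electron of energy $E$ in a Poisson gas of smooth atoms of arbitrary strength. We prove that, as $E\to\infty$, the mean rate of emission into a forward cone is given by the Migdal–Zakharov formula with the full eikonal dipole cross section of one atom. The limit is uniform in the density, from the Boltzmann–Grad regime $\varrho\sim E^{-1}$ up to fixed $\varrho$. At fixed density the rate decays as $E^{-1/2}$, with the predicted constant.

## 1 The Model and the Result

A fast electron radiates when an atom deflects it. If the atoms acted independently, the emission rate would be the density times the Bethe–Heitler cross section [BH], and it would tend to a constant at high energy. Landau and Pomeranchuk [LP] observed that the distance over which a photon is formed grows with the energy. It eventually contains many collisions, and these interfere destructively. Migdal [M] computed the resulting suppression. The effect has been measured [An] and has a large physics literature [K], but we know of no mathematical proof. In this paper we derive it from the Dirac equation.

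We set $\hbar=c=1$, write points of $\mathbb R^3$ as $(y,z)\in\mathbb R^2\times\mathbb R$, and put $p=-i\nabla_y$. Let $v\not\equiv0$ be a smooth real radial function supported in the unit ball. Let $\mathcal P$ be a Poisson process of density $\varrho$ in $\mathbb R^3$, and
$$V(y,z)=\sum_{(y_*,z_*)\in\mathcal P}v(y-y_*,z-z_*).$$
With the Pauli matrices $\tau_j$ and $D=\tau_1p_1+\tau_2p_2+\tau_3m$, the Dirac operator and the current in the direction $e=(e_\perp,e_3)$ are
$$H=\begin{pmatrix}-i\partial_z+V&D\\ D&i\partial_z+V\end{pmatrix},\qquad 
\boldsymbol\alpha\cdot e=\begin{pmatrix}e_3&\tau\cdot e_\perp\\ \tau\cdot e_\perp&-e_3\end{pmatrix}.$$
The operator $H$ is essentially self-adjoint on $C_c^\infty$, and $e^{-itH}$ propagates supports with speed at most one [C].

The natural transverse momentum and formation length are
$$\kappa=(\varrho E)^{1/4},\qquad \ell=E/\kappa^2=(E/\varrho)^{1/2}.$$
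The photon has energy $\omega=xE$. We fix $M\ge2$ and call the parameters *admissible* if
$$(ME)^{-1}\le\varrho\le M,\qquad 0\le m\le M\kappa,\qquad M^{-1}\le x\le 1-M^{-1}.$$

Fix a smooth $\mathbb C^2$-valued function $u_{\rm in}$, supported in the unit ball, with $\|u_{\rm in}\|=1$. The initial state is
$$\psi_0=e^{iEz}\big(u_{\rm in},\,Du_{\rm in}/2E\big).$$
The radiation field is switched on for a time $T=L\ell$ by a real function $g\in C_c^\infty(0,1)$ with $\int g^2=1$. For a photon with momentum $(k,k_3)$, $k_3=(\omega^2-k^2)^{1/2}$, and orthonormal transverse polarizations $e_1,e_2$, the emission amplitude is
$$a_j(k)=\int g(t/T)\,e^{i\omega t}\,e^{itH}(\boldsymbol\alpha\cdot e_j)\,e^{-i(k\cdot y+k_3z)}\,e^{-itH}\psi_0\,dt .$$
The medium is thus included to all orders. We fix $0<\varepsilon\le 1/50$ and count the photons with $|k|\le R:=\kappa E^{\varepsilon}$. This cone is $E^\varepsilon$ times wider than the characteristic emission angle. To first order in the fine structure constant $\alpha$, the number of these photons per unit $x$ is
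$$N(x)=\frac{\alpha}{x}\sum_{j=1,2}\int_{|k|\le R}\|a_j(k)\|^2\,\frac{\omega}{k_3}\,\frac{dk}{(2\pi)^2}.$$

To describe the limit, let $\chi(y)=\int v(y,z)\,dz$ and
$$\sigma(r)=\frac12\int_{\mathbb R^2}\big|e^{i\chi(y+r)}-e^{i\chi(y)}\big|^2dy,\qquad q=\int|\nabla\chi|^2,\qquad h=\frac{2(1-x)}x,\qquad \nu=h\varrho E .$$
Up to a factor $2$, $\sigma$ is the dipole cross section of one atom. Let $\varphi_0,\varphi_1,\varphi_2$ solve
$$(-\Delta+m^2-i\nu\sigma)\varphi_0=\delta,\qquad(-\Delta+m^2-i\nu\sigma)\varphi_a=-i\partial_a\delta\quad(a=1,2)\tag{1.1}$$
on $\mathbb R^2$, in the sense of Lemma 4.1, and define
$$\Gamma(x)=\frac{4\alpha\varrho}{x}\int\sigma(r)\Big[\big(1+(1-x)^2\big)\big(|\varphi_1|^2+|\varphi_2|^2\big)+x^2m^2|\varphi_0|^2\Big]dr.\tag{1.2}$$

**Main Theorem.** *There is a constant $C$, independent of $L$, such that for every $L\ge1$*
$$\limsup_{E\to\infty}\ \sup_{(\varrho,m,x)\ \mathrm{admissible}}\left|\frac{\mathbf E\,N(x)}{T\,\Gamma(x)}-1\right|\le\frac CL .$$

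The next theorem evaluates $\Gamma$. Here $K_0,K_1$ are the modified Bessel functions and $\digamma$ is the digamma function.

**Theorem 1.1.** *(i) Let $m>0$, and let*
$$\Gamma_{\rm BH}=\frac{\alpha\varrho m^2}{\pi^2x}\int\sigma(r)\Big[\big(1+(1-x)^2\big)K_1(m|r|)^2+x^2K_0(m|r|)^2\Big]dr$$
*be the Bethe–Heitler rate. There is a probability measure $\mathsf p$ on $(0,\infty)$, depending only on $v,m,x$, such that*
$$\Gamma=\Gamma_{\rm BH}\int\frac{\mathsf p(dt)}{1+\nu^2t^2}.$$
*In particular $\Gamma/\Gamma_{\rm BH}$ decreases strictly from $1$ to $0$ as $\varrho E$ increases.*

*(ii) As $\varrho E\to\infty$, $\Gamma/\Gamma_{\rm M}\to1$ uniformly in the admissible parameters, where*
$$\Gamma_{\rm M}=\frac{\alpha}{2\pi(1-x)E}\operatorname{Im}\Big\{\big(1+(1-x)^2\big)(m^2\Psi_1-2\Omega)-x^2m^2\Psi_{1/2}\Big\}$$
*is Migdal's rate, $\Omega=\frac12e^{-i\pi/4}\sqrt{\nu q}$ and $\Psi_c=\log\Omega+\digamma(c+m^2/4\Omega)$.*

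For fixed $\varrho>0$, $m\ge0$ and $x\in(0,1)$, the two theorems give the Landau–Pomeranchuk law:
$$\lim_{L\to\infty}\limsup_{E\to\infty}\left|\sqrt E\;\frac{\mathbf E\,N(x)}{T}-\frac{\alpha}{2\pi}\big(1+(1-x)^2\big)\sqrt{\frac{\varrho q}{x(1-x)}}\right|=0 .$$

The formulas are those of the physics literature. Migdal [M] obtained $\Gamma_{\rm M}$ in a Fokker–Planck approximation; we use the digamma form of [ABEI]. The reduction to a planar Schrödinger operator with imaginary potential is found in Zakharov [Z] and in Baier and Katkov [BK], who also cite their earlier work; see [BDMPS] for another approach. These derivations use a light-front or quasiclassical approximation and treat collisions as instantaneous, without estimating the errors. Our contribution is the proof. We have also not seen Theorem 1.1(i) stated elsewhere.

On the mathematical side, the eikonal limit of Dirac scattering by one potential is known [J, NW], and paraxial limits for scalar waves in random media were proved in [BCF, GS]. Eng and Erdős [EE] derived the linear Boltzmann equation for the Schrödinger equation at low density and fixed energy. None of these works treats radiation. We use the splitting of the spinor from [BKS], and our averaging step is a version of the calculation in [Z]. As in [EE], we sum all interactions with one atom before averaging and bound the remainder by unitarity.

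There are three difficulties. The current has norm one while the effective vertex has size $\kappa/E$, so convergence of the wave function in norm is far from sufficient. At fixed density the electron meets about $E^{1/2}$ atoms, and we must show that its transverse momentum grows only like the square root of this number. Finally, it then spends a positive fraction of the time inside atoms, so the collisions are not instantaneous.

We do not treat photons outside the cone, point nuclei, or higher orders in $\alpha$. Higher orders are expected to change the rate at extreme energies [ABEI].

## 2 Preliminaries

### 2.1 Notation

Put $\lambda=E^{\varepsilon/2}\le E^{1/100}$, $E'=(1-x)E$ and $I=[-1,T+1]$. The letter $\mathcal E$ stands for $E$ or $E'$. We often use
$$c\le\kappa\le CE^{1/4},\qquad R=\kappa\lambda^2,\qquad T/E=L/\kappa^2,\qquad\varrho T=L\kappa^2 .$$
All estimates are uniform in the admissible parameters, and $E$ is large. Constants may depend on $L$ unless we say otherwise.

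By finite propagation speed, $a_j$ depends only on $V$ in the ball of radius $2T+1\le CE$. We may therefore keep only the centres in the cube $[-\Lambda/2,\Lambda/2)^3$, $\Lambda=E^3$, and repeat them periodically in $y$. From now on $\mathcal P$ and $V$ denote these periodic objects.

### 2.2 Good configurations

Cut $I$ into $\lceil\lambda^{1/2}\rceil$ pieces of equal length. On a piece with left endpoint $z_0$, put $\Phi(y,z)=\int_{z_0}^zV(y,z')dz'$.

**Lemma 2.1.** *There is an event $\mathcal G$ with $\mathbf P(\mathcal G^c)\le E^{-20}$ on which:*

*(a) every lattice unit cube contains at most $\lambda$ centres, so that $|\partial^\gamma V|\le C_\gamma\lambda$;*

*(b) over every unit square of the $y$-plane there are at most $C\kappa^2\lambda$ centres with $z_*\in[-3,T+3]$;*

*(c) on every piece, $|\partial_y^\gamma\Phi|\le C_\gamma\min(\kappa^2,\kappa\lambda^{1/2})$ for all $|\gamma|\ge1$.*

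*Proof.* By periodicity only $O(E^9)$ cubes and columns have to be considered. Part (a) follows from the Poisson tail.

The number of centres over a unit square and within distance $2$ of a given piece has mean at most $C\kappa^2\lambda^{-1/2}$. It exceeds $C_1\kappa^2$ with probability at most $(C\lambda^{-1/2}/C_1)^{C_1\kappa^2}$. Since $\kappa\ge c$, this is below $E^{-100}$ if $C_1$ is large. This gives (b) and the first bound in (c).

For $|\gamma|\ge1$, $\partial_y^\gamma\Phi(y,z)$ is a sum over the Poisson points of a function with integral zero. After division by a constant depending on $\gamma$, its terms are bounded by one and its variance is at most $C\kappa^2$. By Bernstein's inequality it then exceeds $(1+|\gamma|)\kappa\lambda^{1/2}$ in modulus with probability at most $2\exp(-c(1+|\gamma|)\lambda^{1/2})$. Sum this over $\gamma$ and over a net of mesh $1/E$ in $(y,z)$. Between points of the net, use (a) and the first bound in (c). ∎

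In the rest of this section and in Section 3 we work on $\mathcal G$.

### 2.3 The paraxial equation

Let $\mathcal S_{\mathcal E}=i\partial_z-V-D^2/2\mathcal E$, where $D^2=p^2+m^2$. Let $P_{\mathcal E}(z,z')$ be the unitary propagator of $\mathcal S_{\mathcal E}u=0$ on $L^2(\mathbb R^2;\mathbb C^2)$. For $\mu\in\{\kappa\lambda,R\}$ define
$$\|u\|_{n,\mu}=\sum_{|\gamma|+|\gamma'|\le n}\|(y/\lambda^2)^\gamma(p/\mu)^{\gamma'}u\| .$$

**Lemma 2.2.** *For $z,z'\in I$ we have $\|P_{\mathcal E}(z,z')u\|_{n,\mu}\le C_n\|u\|_{n,\mu}$.*

*Proof.* Put $A=\min(\kappa^2,\kappa\lambda^{1/2})\le\mu$. If $\mathcal S_{\mathcal E}u=0$, then on each piece $\tilde u=e^{i\Phi}u$ solves
$$i\partial_z\tilde u=\frac{(p-\nabla_y\Phi)^2+m^2}{2\mathcal E}\,\tilde u .$$
Commute the monomials in the norm with this generator. By Lemma 2.1(c), a commutator with $p/\mu$ produces a factor $CA/E$, and one with $y/\lambda^2$ produces a factor $C\mu/(\lambda^2E)$. Neither raises the total degree. So $\|\tilde u\|_{n,\mu}$ changes at a relative rate of at most $C(A+\mu\lambda^{-2})/E$. Integrated over $I$, this rate is at most $CL$.

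Multiplication by $e^{\pm i\Phi}$ increases the norm by a factor of at most $1+CA/\mu\le1+C\lambda^{-1/2}$. It is needed at most $\lceil\lambda^{1/2}\rceil+1$ times, so the product of these factors is bounded. ∎

We use $s=t-z$ and $z$ as independent variables. Let $F(s,z,y)$ be smooth on $\mathbb R\times I\times\mathbb R^2$ and vanish for $|s|\ge1$. We write $F=\mathcal O(B)$ if, for all $n,n_1,n_2$,
$$\sup_{s,z}\|\partial_s^{n_1}\partial_z^{n_2}F(s,z)\|_{n,R}\le C_{n,n_1,n_2}\,\lambda^{n_1+n_2}B .$$
The $L^2(\mathbb R^3)$ norm of such a function at fixed $t\in[0,T]$ is at most $CB$. The operators $V,\partial_s,\partial_z$ map $\mathcal O(B)$ into $\mathcal O(\lambda B)$, and $D$ maps it into $\mathcal O(RB)$.

Lemma 2.2 and Duhamel's formula give
$$\mathcal S_{\mathcal E}u=\mathcal O(B),\quad u|_{t=0}=0\quad\Longrightarrow\quad u=\mathcal O(TB).\tag{2.1}$$
Indeed, a derivative in $z$, or in the starting point $z=-s$, produces a boundary term or a factor $V+D^2/2\mathcal E$. The latter costs $\lambda$, because $R^2\le E$. In the same way,
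$$U(s,z):=P_E(z,-s)\,u_{\rm in}(\cdot,-s)=\mathcal O(1).$$

### 2.4 Instantaneous collisions

Let $P^\circ_{\mathcal E}(z,z')$ be the free evolution $e^{-i(z-z')D^2/2\mathcal E}$, interrupted at each height $z_*\in(z',z]$ by multiplication with $e^{-i\chi(y-y_*)}$. Define
$$\Theta(y,z)=\sum_{\mathcal P}\Big(\int_{-\infty}^zv(y-y_*,z'-z_*)\,dz'-\mathbf 1_{z\ge z_*}\,\chi(y-y_*)\Big).$$
Each term vanishes unless $|y-y_*|\le1$ and $|z-z_*|\le1$. Hence $|\partial_y^\gamma\Theta|\le C_\gamma\lambda$ on $\mathcal G$. For every configuration we set
$$U^\circ(s,z)=P_E^\circ(z,-s)\,e^{i\Theta(\cdot,-s)}u_{\rm in}(\cdot,-s),\qquad z\ge-s.$$

For $Q\in\mathbb R^2$ introduce the vertices
$$G_1(Q)=(2-x)Q_1-ix(Q_2\tau_3+m\tau_2),\qquad G_2(Q)=(2-x)Q_2+ix(Q_1\tau_3+m\tau_1).$$
For a radial cutoff $\vartheta$, the resummed amplitude is
$$b_j[\vartheta](k,s)=\frac1{xhE}\int_Ig\Big(\frac{z+s}T\Big)e^{ik^2z/2\omega}P^\circ_{E'}(T+1,z)\,e^{-ik\cdot y}(\vartheta G_j)\Big(\frac kx-p\Big)U^\circ(s,z)\,dz .$$
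Fix a smooth radial $\theta$ that equals $1$ for $|Q|\le1$ and $0$ for $|Q|\ge2$. We use the cutoffs $\vartheta_+=\theta(\cdot/2MR)$ and $\vartheta_-=\theta(4\,\cdot/R)$.

## 3 Error Estimate

The sum defining $N(x)$ does not depend on the polarization basis. With $\hat y_j$ the unit vectors of $\mathbb R^2$, we choose
$$e_j=\Big(\hat y_j-\frac{k_jk}{\omega(\omega+k_3)},\,-\frac{k_j}\omega\Big).$$
This section is devoted to the following comparison.

**Lemma 3.1.** *On $\mathcal G$, for $|k|\le R$ and $j=1,2$,*
$$\Big|\,\|a_j(k)\|-\Big(\int\|b_j[\vartheta_+](k,s)\|^2ds\Big)^{1/2}\Big|\le C\lambda^{11}E^{-1/4}\kappa^{-1}.$$

### 3.1 Elimination of the lower spinor

In the variables $(s,z)$ we have $(i\partial_t-H)\big[e^{i\mathcal E(z-t)}(u,w)\big]=e^{i\mathcal E(z-t)}\mathcal L_{\mathcal E}(u,w)$, where
$$\mathcal L_{\mathcal E}(u,w)=\big((i\partial_z-V)u-Dw,\ (2\mathcal E+\mathcal N)w-Du\big),\qquad\mathcal N=2i\partial_s-i\partial_z-V .$$

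**Lemma 3.2.** *Suppose that*
$$\mathcal S_{\mathcal E}u=f_1+Df_2/2\mathcal E,\qquad w=(Du+f_2)/2\mathcal E,\tag{3.1}$$
*and that $w=\mathcal O(B)$ with $B\le1$. Then there are $u^+=\mathcal O(\lambda^3B/\kappa)$ and $w^+=\mathcal O(\lambda^5B/E)$, with $u^+|_{t=0}=0$, such that*
$$\mathcal L_{\mathcal E}(u+u^+,w+w^+)=(f_1,f_2)+\mathcal O(E^{-10}).$$
*If $w$ vanishes for $t\le1$, so do $u^+$ and $w^+$.*

*Proof.* Substitution gives $\mathcal L_{\mathcal E}(u,w)=(f_1,f_2+\mathcal Nw)$, and $\mathcal Nw=\mathcal O(\lambda B)$. Solve (3.1) again with the source $(0,-\mathcal Nw)$ and zero data at $t=0$. By (2.1), the new solution satisfies
$$u^{(1)}=\mathcal O(TR\lambda B/E)=\mathcal O(\lambda^3B/\kappa),\qquad w^{(1)}=\mathcal O(\lambda^5B/E).$$
Each repetition gains another factor $\lambda^5/E$. Add the first twelve corrections. ∎

We first apply the lemma with $\mathcal E=E$, $f_1=f_2=0$, $u=U$ and $B=R/E$. It gives
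$$\Psi=\big(U+\mathcal O(\lambda^5/E),\ DU/2E+\mathcal O(\kappa\lambda^7/E^2)\big),\tag{3.2}$$
whose upper component equals $u_{\rm in}$ at $t=0$. By unitarity,
$$\|e^{-itH}\psi_0-e^{iE(z-t)}\Psi\|\le C\kappa\lambda^7/E^2\qquad(0\le t\le T).$$
Replacing $e^{-itH}\psi_0$ by $e^{iE(z-t)}\Psi$ therefore changes $a_j$ by at most $C\lambda^7/(\kappa E)$.

After this replacement $\|a_j\|=\|\psi'(T)\|$, where $\psi'(0)=0$ and
$$(i\partial_t-H)\psi'=e^{iE'(z-t)}(f_1,f_2),\qquad(f_1,f_2)=g(t/T)\,e^{i(\omega-k_3)z-ik\cdot y}(\boldsymbol\alpha\cdot e_j)\Psi .$$
The scalar factors preserve the classes $\mathcal O(B)$. So $f_1=\mathcal O(R/E)$ and $f_2=\mathcal O(1)$. The solution of (3.1) with $\mathcal E=E'$ and zero data satisfies $u=\mathcal O(\lambda^2/\kappa)$ and $w=\mathcal O(\lambda^4/E)$, and it vanishes for $t\le1$. Lemma 3.2 and unitarity give
$$\big|\,\|a_j\|-\|u|_{t=T}\|\,\big|\le C\lambda^7/(\kappa E)+C\lambda^4/E .$$

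It remains to simplify the source in (3.1). The Pauli relations give
$$-\frac{k_j}{x}+\frac{\tau_jD(p)}2+\frac{D(p-k)\tau_j}{2(1-x)}=-\frac{G_j(k/x-p)}{xh}.$$
We insert (3.2) and use $e_{j\perp}=\hat y_j+O(R^2/E^2)$ and $\omega-k_3=k^2/2\omega+O(R^4/E^3)$. Up to an error of $L^2(dy)$ norm at most $C\kappa\lambda^7/E^2$, we find $f_1+Df_2/2E'=-S$, where
$$S=\frac{1}{xhE}\,g\Big(\frac{z+s}T\Big)e^{ik^2z/2\omega}e^{-ik\cdot y}G_j\Big(\frac kx-p\Big)U=\mathcal O(R/E).$$
Let $u_*=\mathcal O(\lambda^2/\kappa)$ solve $\mathcal S_{E'}u_*=S$ with zero data. Its $L^2(dy)$ norm is constant for $z\ge T-s$. Since $\kappa\le CE^{1/4}$, we have shown that
$$\Big|\,\|a_j\|-\Big(\int\|u_*(s,T+1)\|^2ds\Big)^{1/2}\Big|\le C\lambda^7E^{-3/4}\kappa^{-1}.\tag{3.3}$$

### 3.2 Summation over a single atom

Let $Z(z)$ be the union of the discs $|y-y_*|\le1$ over the centres with $|z-z_*|\le1$. If $F=\mathcal O(B)$, the norm of $F$ on such a disc is at most $CB\langle y_*/\lambda^2\rangle^{-3}$. Lemma 2.1(b) then gives
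$$\int_I\|\mathbf 1_{Z(z)}F(s,z)\|\,dz\le C\kappa^2\lambda^5B.\tag{3.4}$$

**Lemma 3.3.** *If $F=\mathcal O(B)$ and $\mathcal S_{\mathcal E}F=F'$, then for $z_1\le z_2$ in $I$*
$$\Big\|(e^{i\Theta}F)(z_2)-P^\circ_{\mathcal E}(z_2,z_1)(e^{i\Theta}F)(z_1)+i\int_{z_1}^{z_2}P^\circ_{\mathcal E}(z_2,z)(e^{i\Theta}F')(z)\,dz\Big\|\le C\lambda^9E^{-1/4}B .$$

*Proof.* At a height $z_*$, the function $e^{i\Theta}F$ is multiplied by $e^{-i\chi(y-y_*)}$. Between these heights $\partial_z\Theta=V$, so
$$\Big(i\partial_z-\frac{D^2}{2\mathcal E}\Big)e^{i\Theta}F=e^{i\Theta}F'+\frac{[e^{i\Theta},p^2]F}{2\mathcal E}.$$
The last term is bounded by $C\lambda^2E^{-1}\mathbf 1_{Z(z)}(|\nabla_yF|+|F|)$. By (3.4), its norm integrates to at most $C\kappa^3\lambda^9B/E\le C\lambda^9E^{-1/4}B$. Now use Duhamel's formula and the unitarity of $P^\circ_{\mathcal E}$. ∎

In particular,
$$\|e^{i\Theta}U-U^\circ\|\le C\lambda^9E^{-1/4}.\tag{3.5}$$
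Lemma 2.2 with $\mu=\kappa\lambda$ gives $\|e^{i\Theta}U\|_{n,\kappa\lambda}\le C_n$ for every $n$. Since $R/(\kappa\lambda)$ is a positive power of $E$,
$$\|\mathbf 1_{|p|\ge R/2}\,|p|\,e^{i\Theta}U\|\le CE^{-10},\qquad\|\mathbf 1_{|p|\ge R/2}U^\circ\|\le C\lambda^9E^{-1/4}.\tag{3.6}$$

*Proof of Lemma 3.1.* Apply Lemma 3.3 to $u_*$. Up to an error $C\lambda^{11}E^{-1/4}/\kappa$, the norm of $u_*(s,T+1)$ equals that of $\int P^\circ_{E'}(T+1,z)e^{i\Theta}S\,dz$. We make three replacements in this integral.

1. Move $e^{i\Theta}$ to the right of $G_j(k/x-p)$. The vertex is affine in $p$, so the commutator is a multiplication operator bounded by $C\lambda\mathbf 1_{Z(z)}$. By (3.4) the cost is $C\kappa^2\lambda^6/E\le C\lambda^6E^{-1/4}/\kappa$.
2. Insert $\vartheta_+(k/x-p)$. For $|k|\le R$ this changes only the modes with $|p|\ge MR$, where $|G_j|\le C|p|$. By (3.6) the cost is $CE^{-10}$.
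3. Replace $e^{i\Theta}U$ by $U^\circ$. Since $|\vartheta_+G_j|\le CR$, by (3.5) the cost is $C(TR/E)\lambda^9E^{-1/4}\le C\lambda^{11}E^{-1/4}/\kappa$.

The result is $b_j[\vartheta_+]$. Together with (3.3), this proves the lemma. ∎

## 4 Estimates on the Dipole Propagator

The constants in this section do not depend on $L$. Let $W$ be a continuous function on $\mathbb R^2$ with
$$c_0\min(|r|^2,1)\le W(r)\le|r|^2/c_0 .\tag{4.1}$$
For $\operatorname{Im}\zeta\ge0$ put $\mathcal K_\zeta=-\Delta-iW-\zeta$. Let $\mathcal H$ be the space of $\varphi\in H^1$ with $W^{1/2}\varphi\in L^2$. We identify a symbol $f(Q)$ with the distribution $f(-i\nabla)\delta$, and set
$$f^\flat=f/(1+Q^2),\qquad|||f|||=\|f^\flat\|_{H^{-1}}+\|\,|r|f^\flat\|_{L^2}.$$
For $f_0=1$, $f_1=Q_1$ and $f_2=Q_2$ this norm is finite. Plancherel's theorem gives
$$|||(1-\theta(\cdot/t))f_a|||\le C/t\qquad(t\ge1).\tag{4.2}$$

**Lemma 4.1.** *If $|||f|||<\infty$, the equation $\mathcal K_\zeta\varphi=f$ has a unique solution $\varphi=\mathcal K_\zeta^{-1}f$ with $\varphi-f^\flat\in\mathcal H$. With constants depending only on $c_0$:*

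*(a) $\|W^{1/2}\mathcal K_\zeta^{-1}f\|+\|\mathcal K_\zeta^{-1}f\|_{H^{-1}}\le C\langle\zeta\rangle^3|||f|||$;*

*(b) $\|W^{1/2}(\mathcal K_\zeta^{-1}-\mathcal K_{\zeta'}^{-1})f\|\le C\langle\zeta\rangle^2\langle\zeta'\rangle^3|\zeta-\zeta'|\,|||f|||$;*

*(c) $\|W^{1/2}\mathcal K_\zeta^{-1}f_1\|\ge c/\langle\zeta\rangle$.*

*Moreover, for real $\zeta$, the number $\|W^{1/2}\mathcal K_\zeta^{-1}f_a\|$ is continuous in $(W,\zeta)$ under locally uniform convergence of $W$ within the class (4.1).*

*Proof.* Poincaré's inequality on the disc $|r|\le2d$ and (4.1) give, for $0<d\le1$,
$$\|\varphi\|^2\le Cd^2\|\nabla\varphi\|^2+Cd^{-2}\|W^{1/2}\varphi\|^2 .$$
Let $\mathfrak a=\langle\varphi,\mathcal K_\zeta\varphi\rangle$. Its imaginary and real parts give
$$\|W^{1/2}\varphi\|^2\le|\mathfrak a|,\qquad \|\nabla\varphi\|^2\le|\mathfrak a|+|\zeta|\,\|\varphi\|^2 .$$
Choosing $d^2=c/\langle\zeta\rangle$, we get $\|\varphi\|_{\mathcal H}^2\le C\langle\zeta\rangle^2|\mathfrak a|$. By the Lax–Milgram theorem,
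$$\|\mathcal K_\zeta^{-1}\|_{\mathcal H^*\to\mathcal H}\le C\langle\zeta\rangle^2.\tag{4.3}$$

The equation for $\varphi^\sharp=\varphi-f^\flat$ is $\mathcal K_\zeta\varphi^\sharp=(1+\zeta+iW)f^\flat$. Its right side has $\mathcal H^*$ norm at most $C\langle\zeta\rangle|||f|||$. This proves existence, uniqueness and (a). Part (b) follows from (a), (4.3) and the resolvent identity.

For (c), test the equation against $\eta=r_1\theta(r)$. Then $|\langle\eta,f_1\rangle|=1$, while $|\mathcal K_\zeta^*\eta|\le C\langle\zeta\rangle W^{1/2}\mathbf 1_{|r|\le2}$.

Finally let $(W_n,\zeta_n)\to(W,\zeta)$. The functions $\varphi_n^\sharp$ are bounded in $H^1$, and $W_n^{1/2}\varphi_n^\sharp$ is bounded in $L^2$. Every weak limit point lies in $\mathcal H$ and solves the limiting equation, so $\varphi_n^\sharp\rightharpoonup\varphi^\sharp$ in $H^1$. The imaginary part of the equation gives
$$\|W^{1/2}\varphi\|^2=\|W^{1/2}f^\flat\|^2+2\operatorname{Re}\langle Wf^\flat,\varphi^\sharp\rangle-\operatorname{Im}\langle\varphi^\sharp,(1+\zeta+iW)f^\flat\rangle .$$
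For $f=f_a$ we have $|r|^2f^\flat\in L^2$, so $W_nf^\flat\to Wf^\flat$ in $L^2$. Each term on the right therefore converges. ∎

Since $v$ is radial and nonzero, so is $\chi$. Hence $q>0$, and $\sigma(r)>0$ for $r\ne0$. Also $\sigma(r)\le q|r|^2/4$, the ratio $\sigma(r)/|r|^2$ tends to $q/4$ at the origin, and $\sigma$ is constant for $|r|\ge2$. It follows that
$$W(r)=h\kappa^2\sigma(r/\kappa)\tag{4.4}$$
satisfies (4.1) uniformly in the admissible parameters. For this $W$ put
$$\tilde m=m/\kappa,\qquad n_0=2x^2\tilde m^2,\qquad n_1=n_2=2\big(1+(1-x)^2\big),$$
$$\mathcal Y(\zeta)=\sum_{a=0}^2n_a\|W^{1/2}\mathcal K_\zeta^{-1}f_a\|^2 .$$
Rescaling $r$ by $\kappa$ in (1.1) and (1.2), and using Lemma 4.1, we obtain
$$T\,\Gamma=\frac\alpha x\cdot\frac{2L}h\,\mathcal Y(-\tilde m^2),\qquad c\le\mathcal Y(-\tilde m^2)\le C.\tag{4.5}$$
We write $\mathcal Y_\vartheta$ for the same sum with $f_a$ replaced by $f_a^\vartheta=\vartheta(\kappa Q)f_a$.

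## 5 Computation of the Main Term

### 5.1 The expectation

For $\mathcal C\subset\mathbb R^2$ define
$$\|b\|_{\mathcal C}^2=\sum_j\mathbf E\int ds\int_{\mathcal C}\|b_j(k,s)\|^2\frac{dk}{(2\pi)^2}.$$
The expectation is over all configurations. We write $\hat g(\xi)=\int g(t)e^{-i\xi t}dt$.

**Lemma 5.1.** *For $\vartheta=\vartheta_-$ and for $\vartheta=\vartheta_+-\vartheta_-$, as $E\to\infty$,*
$$\|b[\vartheta]\|_{\mathbb R^2}^2=\frac{2L}h\int|\hat g(\xi)|^2\,\mathcal Y_\vartheta\Big(-\tilde m^2+\frac{h\xi}L\Big)\frac{d\xi}{2\pi}+o(1).$$

*Proof.* For a bounded symbol $G$ put $\mathcal V[G]=e^{-ik\cdot y}G(k/x-p)$. Let $\chi_\Lambda$ be the periodization of $\chi$, and
$$\sigma_\Lambda(r)=\int_{[0,\Lambda)^2}\big(1-e^{i\chi_\Lambda(y)-i\chi_\Lambda(y+r)}\big)dy,\qquad\mathcal A=\frac{i(Q^2+m^2)}{hE}+\varrho\,\sigma_\Lambda(r),$$
where $r=i\nabla_Q$. The function $\sigma_\Lambda$ is bounded, nonnegative and even in each coordinate. It equals $\sigma$ for $|r|\le\Lambda/3$. We claim that, for $z'\le z$ in $I$ and $t=z-z'$,
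$$\mathbf E\Big[e^{ik^2t/2\omega}P^\circ_{E'}(z,z')^*\,\mathcal V[G]\,P_E^\circ(z,z')\Big]=\mathcal V\big[e^{-t\mathcal A^*}G\big].\tag{5.1}$$

Free flight for a time $t$ multiplies $G$ by $e^{it(Q^2+m^2)/hE}$, because
$$\frac{k^2}{2\omega}+\frac{(p-k)^2+m^2}{2E'}-\frac{p^2+m^2}{2E}=\frac{(k/x-p)^2+m^2}{hE}.$$
The collisions occur at Poisson heights with rate $\varrho\Lambda^2$ and at independent uniform positions $y_*$. Write $G(k/x-p)$ as a superposition of the translations $e^{ip\cdot r}$. A collision multiplies $e^{ip\cdot r}$ by $e^{i\chi_\Lambda(y-y_*)-i\chi_\Lambda(y+r-y_*)}$, whose average is $1-\sigma_\Lambda(r)/\Lambda^2$. Summing over the number of collisions gives the Dyson series of $e^{-t\mathcal A^*}$. This proves (5.1).

Now expand $\|b_j\|^2$ as twice the real part of an integral over $z'<z$. On the support of $g$ we have $z'\ge2$. So $U^\circ(s,z')$ depends only on centres with $z_*\le z'$, and it is independent of the propagators in (5.1). After taking the expectation over $(z',z]$, the $k$-integral equals
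$$x^2\Big\langle U^\circ(s,z'),\Big[\int(e^{-t\mathcal A^*}\vartheta G_j)^*\,\vartheta G_j\,\frac{dQ}{(2\pi)^2}\Big]U^\circ(s,z')\Big\rangle .$$
The semigroup preserves parity in each coordinate, so cross terms between $1,Q_1,Q_2$ vanish. By the form of $G_j$, the sum over $j$ of the matrices in brackets is the scalar
$$\big((2-x)^2+x^2\big)\sum_{a=1,2}\langle\vartheta Q_a,e^{-t\mathcal A}\vartheta Q_a\rangle+2x^2m^2\langle\vartheta,e^{-t\mathcal A}\vartheta\rangle ,$$
with inner products in $L^2(dr)$. Also $\int\|U^\circ(s,z')\|^2ds=1$.

Rescale $z$ by $\ell$ and $Q$ by $\kappa$. Then $\ell\mathcal A$ becomes $\mathcal B:=(i/h)\mathcal K_{-\tilde m^2}$, with $W$ as in (4.4), except that $\sigma_\Lambda$ stands in place of $\sigma$. The two potentials differ by at most $C\kappa^2$, and only for $|r|\ge\kappa\Lambda/3$. Since $|\nabla W|\le C\kappa$, commuting $\nabla$ and then $r$ with $\mathcal B$ gives
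$$\|\,|r|e^{-t\mathcal B}f_a^\vartheta\|\le C\kappa\lambda^6\qquad(0\le t\le L).$$
Also $\|f_a^\vartheta\|\le C\lambda^4$. By Duhamel's formula, replacing $\sigma_\Lambda$ by $\sigma$ costs $C\kappa^2\lambda^{10}/\Lambda=o(1)$. Hence
$$\|b[\vartheta]\|^2_{\mathbb R^2}=\frac2{h^2}\operatorname{Re}\iint_{t'<t}g\Big(\frac tL\Big)g\Big(\frac{t'}L\Big)\sum_an_a\langle f_a^\vartheta,e^{-(t-t')\mathcal B}f_a^\vartheta\rangle\,dt'dt+o(1).$$

Insert $e^{-\eta(t-t')}$, pass to the Fourier transform of $g$, and let $\eta\downarrow0$. The limit is justified by (4.3). For real $\xi$ and $\zeta=-\tilde m^2+h\xi$,
$$\operatorname{Re}\langle f,(\mathcal B-i\xi)^{-1}f\rangle=h\operatorname{Im}\langle f,\mathcal K_\zeta^{-1}f\rangle=h\|W^{1/2}\mathcal K_\zeta^{-1}f\|^2 .$$
The change of variable $\xi\to\xi/L$ completes the proof. ∎

### 5.2 Proof of the Main Theorem

Let $\mathcal C=\{|k|\le R\}$. On this set $\omega/k_3=1+o(1)$. The error in Lemma 3.1, measured in $L^2(\mathcal C)$, is at most $C\lambda^{13}E^{-1/4}=o(1)$. Outside $\mathcal G$ we use the trivial bounds $\|a_j\|\le CT$ and $\|b_j\|\le CTR/E$, together with $\mathbf P(\mathcal G^c)\le E^{-20}$. Therefore
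$$\big(x\,\mathbf EN(x)/\alpha\big)^{1/2}=(1+o(1))\,\|b[\vartheta_+]\|_{\mathcal C}+o(1).$$

By Lemma 5.1, Lemma 4.1(a) and (4.2), we have $\|b[\vartheta_+-\vartheta_-]\|_{\mathbb R^2}=o(1)$. For $|k|>R$, the operator $\vartheta_-(k/x-p)$ acts only on modes with $|p|\ge R/2$. The Schwarz inequality in $z$ and (3.6) give
$$\|b[\vartheta_-]\|^2_{\mathcal C^c}\le C\frac{T^2}{E^2}R^4\sup_{s,z}\mathbf E\|\mathbf 1_{|p|\ge R/2}U^\circ\|^2\le C\lambda^{26}E^{-1/2}=o(1).$$
So we may replace $\|b[\vartheta_+]\|_{\mathcal C}$ by $\|b[\vartheta_-]\|_{\mathbb R^2}$. Applying Lemma 5.1 and removing the cutoff by (4.2), we get
$$\mathbf EN(x)=\frac\alpha x\cdot\frac{2L}h\int|\hat g(\xi)|^2\,\mathcal Y\Big(-\tilde m^2+\frac{h\xi}L\Big)\frac{d\xi}{2\pi}+o(1).$$
By Lemma 4.1(a) and (b),
$$|\mathcal Y(-\tilde m^2+h\xi/L)-\mathcal Y(-\tilde m^2)|\le C\langle\xi\rangle^6/L,$$
with $C$ independent of $L$. Since $\hat g$ decays rapidly and $\int|\hat g|^2=2\pi$, comparison with (4.5) proves the theorem. ∎

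### 5.3 Proof of Theorem 1.1

(i) Put
$$Y_a=\sigma^{1/2}\varphi_a,\qquad Y_a^0=\sigma^{1/2}(-\Delta+m^2)^{-1}f_a,\qquad\mathcal R=\sigma^{1/2}(-\Delta+m^2)^{-1}\sigma^{1/2}.$$
The functions $Y_a,Y_a^0$ belong to $L^2$, and $\mathcal R$ is bounded, positive and injective. Equation (1.1) reads $Y_a=Y_a^0+i\nu\mathcal RY_a$. Hence
$$\|Y_a\|^2=\langle Y_a^0,(1+\nu^2\mathcal R^2)^{-1}Y_a^0\rangle .$$
Since $(-\Delta+m^2)^{-1}\delta=K_0(m|r|)/2\pi$, replacing $Y_a$ by $Y_a^0$ in (1.2) gives $\Gamma_{\rm BH}$. We take for $\mathsf p$ the corresponding normalized combination of the spectral measures of $\mathcal R$ in the vectors $Y_a^0$.

(ii) As $\kappa\to\infty$, the potential (4.4) approaches $hq|r|^2/4$ locally uniformly. The parameters $x$ and $\tilde m$ range over a compact set. By (4.5) and the continuity in Lemma 4.1, we may replace $\sigma$ by $q|r|^2/4$ with a relative error $o(1)$. The operator in (1.1) becomes $-\Delta+m^2+\Omega^2|r|^2$.

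By uniqueness, $\varphi_0$ is radial, and $i\varphi_a=r_a\phi(|r|)$ for $a=1,2$. Both are square integrable at infinity. So $\varphi_0$ and $\phi$ are multiples of
$$e^{-\Omega|r|^2/2}\,\mathsf U\Big(\tfrac12+\frac{m^2}{4\Omega},1,\Omega|r|^2\Big)\qquad\text{and}\qquad e^{-\Omega|r|^2/2}\,\mathsf U\Big(1+\frac{m^2}{4\Omega},2,\Omega|r|^2\Big),$$
where $\mathsf U$ is Tricomi's function. The multiples are fixed by the singularities at the origin. The expansion [DLMF, 13.2.9], which may be differentiated term by term, gives
$$\varphi_0=-\frac{\log|r|}{2\pi}-\frac{\Psi_{1/2}}{4\pi}+c'+o(1),$$
$$\phi=-\frac1{2\pi|r|^2}-\frac{m^2\log|r|}{4\pi}+\frac{2\Omega-m^2\Psi_1}{8\pi}+c''+o(1),$$
with real constants $c',c''$. By Green's formula,
$$\nu\int\sigma|\varphi_a|^2=\lim_{d\to0}\operatorname{Im}\oint_{|r|=d}\overline{\varphi_a}\,\partial_{|r|}\varphi_a .$$
Therefore
$$\nu\int\sigma|\varphi_0|^2=-\frac{\operatorname{Im}\Psi_{1/2}}{4\pi},\qquad\nu\int\sigma\big(|\varphi_1|^2+|\varphi_2|^2\big)=\frac{\operatorname{Im}(m^2\Psi_1-2\Omega)}{4\pi}.$$
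Inserting these values into (1.2), with $\varrho/\nu=1/(hE)$, gives $\Gamma_{\rm M}$. ∎
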